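# The diameter of modular flip-graphs: a sharp universal bound and the one-holed torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a surface and put $n$ marked points on one of its boundary curves. We show that any two triangulations are related, up to homeomorphism, by $3n+O(1)$ flips. The previous bound was $4n+O(1)$. The new bound is attained by every orientable surface outside a few families. For the one-holed torus we show that the diameter is $5n/2+O(1)$. For one-holed surfaces of genus at least two, the growth rate lies strictly between $5/2$ and $3$.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $g$. It has a privileged boundary curve, $b$ further boundary curves with at least one marked point each, and $p$ interior marked points (punctures). It is *one-holed* if $b=p=0$. Placing $n$ marked points on the privileged curve gives $\Sigma_n$.

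The *modular flip-graph* $\mathcal{MF}(\Sigma_n)$ has as vertices the triangulations of $\Sigma_n$, up to orientation-preserving homeomorphisms that fix every marked point. Its edges are flips. We write $d$ for its metric and $D_\Sigma(n)$ for its diameter. The main problem about these graphs is to find the growth rate $c_\Sigma$ of $D_\Sigma(n)$ in $n$.

**Previous results.**

- For the disc, $D_\Sigma(n)=2n-10$ when $n>12$ (Sleator–Tarjan–Thurston [STT], Pournin [P]). The once-punctured disc also has rate $2$ [PP3].
- Parlier and Pournin [PP1] proved $c_\Sigma\le4$ for every $\Sigma$. For $g=p=0$, with one marked point on each further boundary curve, they found $c_\Sigma=5/2$ when $b=1$, $c_\Sigma=3$ when $b=2$, and $c_\Sigma\le4-2/b$ when $b\ge2$. Their concluding section conjectures (we quote from memory) that the rate approaches $4$ as $b$ grows.
- For one-holed surfaces they proved $5/2\le c_\Sigma\le23/8$ in genus one, and $5/2\le c_\Sigma\le4-1/(4g)$ in genus $g\ge2$ [PP2].

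These are still the bounds recorded by Panda, Parlier and Pournin [PPP]. They extend the bound $4$ to non-orientable surfaces and ask whether the one-holed rate is monotonic in the genus.

**New results.** Throughout, $O(1)$ depends only on $\Sigma$.

**Theorem 1.** *Suppose $\Sigma$ is not the unpunctured disc, and let $n+\tau$ be the number of triangles in a triangulation of $\Sigma_n$. Then*
$$D_\Sigma(n)\le 3n+6\tau+3+D_\Sigma(1).$$

So the rate never exceeds $3$, and it cannot approach $4$. The proof also applies to non-orientable surfaces.

**Theorem 2.** *If $p+2b+2\min(g,1)\ge4$, then $D_\Sigma(n)=3n+O(1)$.*

**Theorem 3.** *For the one-holed torus, $D_\Sigma(n)=\frac52n+O(1)$.*

**Theorem 4.** *For the one-holed surface of genus $g\ge2$,*
$$\frac{21}{8}n-O(1)\le D_\Sigma(n)\le\Big(3-\frac1{48g}\Big)n+O(1).$$
*When $g=2$, the constant $21/8$ can be replaced by $8/3$.*

Thus the rate in higher genus is larger than for the torus, and rates other than $2$, $5/2$ and $3$ occur. We do not determine the exact one-holed rate for $g\ge2$.

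Sections 2 and 3 prove the upper bounds, and Sections 4 and 5 the lower bounds. We use the fan argument of [STT]. Step 1 of Section 4 adapts the contraction and ear arguments of [P, PP1, PP2].

## 2. Sweeping, and the proof of Theorem 1

Label the marked points of the privileged curve by the integers modulo $n$. An *edge* is a boundary arc $[i,i+1]$. An *interval* $[s,t]$ is a run of at most $n$ consecutive edges, and $|\cdot|$ counts edges. An interval is a *gap* of a triangulation $T$ if it is homotopic to an arc of $T$. That arc cuts off a triangulated polygon, which is empty if the gap is a single edge.

We use two standard facts.

**(F)** A polygon with $N$ triangles can be *coned*, that is, flipped to the fan at any chosen corner, in at most $N-1$ flips. Indeed, until the fan is reached, some flip raises the degree of that corner.

**(B)** Triangulations that share all but $O(1)$ triangles are at distance $O(1)$. Indeed, after cutting along their common arcs, they differ in boundedly many pieces of bounded complexity. Each piece has a finite connected modular flip-graph (see [H] for connectivity).

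Let $I=[0,m]$ with $m\le n$, and let $\varepsilon_v$ be the arc homotopic to $[0,v]$. The *forward sweep* of $I$ in $T$ has stages $v=1,\dots,m-1$.

At stage $v$, the arc $\varepsilon_v$ is present and cuts off a fan with apex $0$. Call the triangle $(0,v,y)$ on its other side *active*. As long as its side $vy$ is not the edge $[v,v+1]$, flip that side. This is possible because $\varepsilon_v$ is not a loop, so the other two sides of the active triangle are not glued together.

The flip replaces the active triangle and its neighbour $(v,y',y)$ by $(0,v,y')$ and $(0,y',y)$. We regard the first as the active triangle. We regard the second as the old neighbour, with one corner slid along the boundary from $v$ to $0$, and we *charge* the flip to this neighbour. When $vy$ is the edge $[v,v+1]$, the active triangle joins the fan and the next stage begins. At the end, $I$ is a gap triangulated by the fan at $0$.

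The sweep has three properties.

**(S1)** Each corner slides at most once. So each triangle is charged at most three times, and stage $v$ costs at most the number of ends of interior arcs of $T$ at $v$.

**(S2)** Suppose a triangle of $T$ has a side homotopic to $[i,j]\subset I$, with $i<j$. It is charged at most once, plus once more if its third corner is at a vertex $k$ with $0<k<j$.

To see this, it suffices to show that it is not charged at any stage $v\ge j$. If it has not been active before stage $j$, then that side has become $\varepsilon_j$, so it becomes active at stage $j$. A triangle is never charged once it has become active.

**(S3)** At least $m-1$ triangles of $T$ have a side as in (S2). Indeed, the side $\varepsilon_v$ of the triangle that becomes active at stage $v$ was originally homotopic to some $[i,v]$.

The *backward sweep* of $I$ is the mirror image of this process, with apex $m$.

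**Lemma 5.** *If $T$ has $N$ triangles, the forward and backward sweeps of $I$ in $T$ together use at most $3(m-1)+6(N-m+1)$ flips.*

*Proof.* Take a triangle as in (S2). If $i<k<j$, it lies inside the gap $[i,j]$, and we use its side $[i,k]$ instead. So we may assume that the third corner is not strictly between $i$ and $j$. A second charge requires $0<k<j$ in the forward sweep and $i<k<m$ in the backward sweep. These cannot both hold, so the triangle is charged at most three times in total. Any other triangle is charged at most six times. Now apply (S3). ∎

*Proof of Theorem 1.* Sweep $[0,n]$ in both directions in each of two triangulations $U$ and $V$. The four sweeps use at most $2(3n+6\tau+3)$ flips. So in one of the directions, the sweeps of $U$ and $V$ together use at most $3n+6\tau+3$ flips. The two resulting triangulations agree outside a copy of $\Sigma_1$. ∎

## 3. Upper bounds for one-holed surfaces

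### 3.1. A polygon lemma

Let $Q$ be a convex polygon with lower vertices $0,1,\dots,n$ and upper vertices $0=o_0,o_1,\dots,o_r=n$, where $r$ is bounded. Let $F$ be a nondecreasing function from the lower edges to $\{0,\dots,r\}$. Let $W(F)$ be a triangulation of $Q$ containing every nondegenerate triangle with base $e$ and apex $o_{F(e)}$. It is well defined up to $O(1)$ flips.

**Lemma 6.**

*(a) $W(F)$ can be turned into $W(F')$ by $|\{F\ne F'\}|+O(1)$ flips.*

*(b) Let $R$ be any triangulation of the polygon spanned by an interval $G$. Then $\frac32|G|+O(1)$ flips turn $W(F)$ into a triangulation that contains $R$ and the prescribed triangles over all edges outside $G$.*

*Proof.* (a) First suppose $F$ and $F'$ are constant on an interval and agree elsewhere. Then apply (B), and (F) in the polygon spanned by that interval and the two apexes. In general, lower each of $F$ and $F'$ to $\min(F,F')$, one such interval at a time from left to right. All intermediate functions are nondecreasing.

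(b) Let $G=[s,t]$. We use induction on the number of interior vertices of $G$ at which $F$ jumps. If there are none, apply (F) in reverse.

Otherwise let $[s',t']$ be the smallest gap of $R$ with all these vertices in its interior. The triangle under it splits it into two gaps, each with fewer interior jumps. Install these by induction, then install the triangle by (B), and treat $[s',t']$ as one edge.

Now $F$ is constant on $[s,s']$ and on $[t',t]$. By (a), give what remains of $G$ the value of $F$ on the longer of these two intervals, at the cost of the length of the shorter. Finish by (F). These last two steps cost at most $\frac32(|[s,s']|+|[t',t]|)+O(1)$. ∎

### 3.2. Cores and cuts

Let $\Sigma$ be one-holed of genus $g\ge1$. Cutting off the maximal gaps of a triangulation leaves its *core*. The vertices of the core are those not interior to any gap.

No triangle of the core has two boundary sides. By counting, exactly $4g-2$ have none; call these *branch triangles*. The other triangles form *bands* joining sides of branch triangles, where a band may consist of a single arc. List the ends of the interior arcs of the core in order along the boundary. The corners of the branch triangles divide this list into *blocks*. Each band has two blocks, and its arcs join them in reverse order.

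Now let $g=1$. Every separating arc cuts off a gap, so each of the three bands joins one branch triangle to the other. Two arcs from different bands form a *cut*: their complement is a polygon, and hence their ends alternate along the boundary.

Let block $i$ run from vertex $q_i$ to vertex $q_{i+1}$, where $q_i\le q_{i+1}$ and $q_{i+6}=q_i+n$. Blocks $i$ and $i+3$ belong to the same band. The branch triangles are $q_1q_3q_5$ and $q_2q_4q_6$. For each $i$ there are cuts with the following ends:

- **(C1)** $q_i,\ q_{i+1},\ q_{i+2},\ q_{i+3}$;
- **(C2)** $q_{i-2},\ q_i,\ q_i,\ q_{i+2}$;
- **(C3)** $q_i,\ y,\ q_{i+4},\ y'$, where $y$ is any prescribed core vertex in $[q_{i+1},q_{i+3}]$, and $y'\in[q_{i+4},q_{i+6}]$.

The first two use sides of branch triangles. The third uses the side $q_iq_{i+4}$ and an arc at $y$ from block $i+1$ or $i+2$.

A *level function* of a cut is an integer function $F$ on the edges of $\mathbb Z$ that increases at each vertex by the number of ends of the cut there. It is defined up to an additive constant, and $F(e+n)=F(e)+4$. So the difference of two level functions is a function on the boundary edges.

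Take $r=4$ in §3.1. Gluing $o_0o_1$ to $o_3o_2$ and $o_1o_2$ to $o_4o_3$ turns $Q$ into $\Sigma_n$.

**Lemma 7.** *Let $F$ and $F'$ be level functions of cuts of $U$ and $V$.*

*(a) Take any vertex as origin, and normalise $F([0,1])=0$. Then $d(U,W(F))\le n+O(1)$.*

*(b) If $G$ is a union of at most two maximal gaps of $V$, then*
$$d(U,V)\le2n+\tfrac12|G|+|\{F\ne F'\}\setminus G|+O(1).$$

*Proof.* (a) Cone the polygon complementary to the cut to the corner at the start of $[0,1]$. Draw a spoke from this corner to the midpoint of each of the four copies of the cut arcs, inside the fan triangle over that copy. If a copy is incident to the corner, first double it and use the resulting bigon.

The spokes join up into two loops of $\Sigma_n$. They divide the polygon into five sectors, with the edges of level $i$ in sector $i$. Regluing sectors $i-1$ and $i$ along the half-arc at the $i$-th end of the cut gives $Q$, with the side pairing above. The fan triangle over an edge $e$ then has apex $o_{F(e)}$. Conclude by (B).

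(b) If $F=F'$ on some edge outside $G$, call that edge $[0,1]$. Otherwise take a core vertex of $V$ as origin, and add a constant to $F'$ so that $F=F'$ on $[0,1]$; this cannot increase the claimed bound. Normalise the common value to $0$.

Go from $U$ to $W(F)$ by (a). Install the triangulations that $V$ induces on the gaps in $G$ by Lemma 6(b), and cut them off. Change $F$ to $F'$ by Lemma 6(a). Finally apply (a) in reverse to the rest of $V$. Up to $O(1)$, the four steps cost $n$, $\frac32|G|$, $|\{F\neq F'\}\setminus G|$ and $n-|G|$. ∎

### 3.3. Proof of Theorem 3

The lower bound $\lfloor 5n/2\rfloor-2$ is proved in [PP2].

For the upper bound, let $(p_i)$ and $(q_j)$ be the sequences of branch corners of $U$ and $V$. Merge them into one nondecreasing sequence, putting $p$ first in case of ties. The *index* of $p_i$ is the $j$ for which it comes between $q_j$ and $q_{j+1}$. Define the index of $q_j$ symmetrically.

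**Case 1: the corners of some branch triangle have indices that are not all congruent modulo 3.**

By symmetry, suppose the triangle belongs to $U$. The three increments of the index around it sum to $6$, and are not a permutation of $(0,3,3)$ or $(0,0,6)$. So it has consecutive corners $z\le x\le y$ whose two increments are at most $2$ and not both $0$. After reflecting and renumbering, we may assume
$$z\in[q_{-2},q_1],\qquad x\in[q_0,q_1],\qquad y\in[q_1,q_3].$$

Let $F$ be a level function of the cut (C2) of $U$ with ends $z,x,x,y$. On $[x,q_4]$ it has just the unit jump at $y$. On $[q_{-2},x]$ it has just the unit jump at $z$.

Let $\hat y\le y$ and $\hat z\le z$ be the nearest core vertices of $V$. Let $G$ be the union of the maximal gaps of $V$ that start at them. By (C3) with $i=0$ and the vertex $\hat y$, some level function of $V$ equals $F$ on $[x,q_4]\setminus G$. By (C3) with $i=-3$ or $i=-2$ and the vertex $\hat z$, another equals $F$ on $[q_{-2},x]\setminus G$.

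These two intervals partition the boundary. Adding the two bounds from Lemma 7(b) gives $2d(U,V)\le5n+O(1)$.

**The remaining patterns.** Suppose Case 1 fails. Then some $p_i$ and $p_{i+2}$ have the same index, and $p_{i+1}$ has that index too. Hence all the $p_i$ have congruent indices modulo $3$, so the $q$'s come in runs of length $3$ or $6$. The same holds for the $p$'s. Since runs alternate, either all runs have length $3$ or all have length $6$.

**Case 2: all runs have length 3.**

Write the merged sequence as $(r_l)$, with $r_1,\dots,r_6$ equal to $p_1,p_2,p_3,q_1,q_2,q_3$. Use the cuts (C1) with ends $p_3,\dots,p_6$ and $q_{-2},\dots,q_1$. On $[r_0,r_7]$ their level functions have one unit jump each, at $r_3$ and at $r_4$ respectively. So they can be chosen equal on $[r_0,r_3]\cup[r_4,r_7]$.

The same holds with all subscripts of $r$ shifted by $3$, $6$ or $9$, exchanging $U$ and $V$ where needed. The four sets so obtained cover every edge exactly twice. One of them has at least $n/2$ edges, and Lemma 7(b) with $G=\emptyset$ gives the result.

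**Case 3: all runs have length 6.**

We may assume $p_1\le\dots\le p_6\le q_1\le\dots\le q_6\le p_7$. Put $Y=[p_2,p_5]$ and $X=[q_2,q_5]$.

*Suppose first that $Y$ contains no core vertex of $V$.* Then $Y$ is interior to a gap $G$ of $V$. Let $I$ be the complementary interval. Apply Lemma 5 to $V$ with $G$ cut off: one of the sweeps of $I$ costs at most $\frac32|I|+O(1)$. By reflection, assume it is the forward sweep, and take the start of $I$ as origin.

The cut of $U$ with ends $p_2,\dots,p_5$ has level $0$ on $I$. By Lemmas 7(a) and 6(b), $n+\frac32|G|+O(1)$ flips turn $U$ into a triangulation that has the fan at $0$ on $I$ and agrees with $V$ on $G$. By (B),
$$d(U,V)\le n+\tfrac32|G|+\tfrac32|I|+O(1)=\tfrac52n+O(1).$$
The case where $X$ contains no core vertex of $U$ is symmetric.

*Now let $x\in X$ be a core vertex of $U$, and $y\in Y$ a core vertex of $V$.* The cuts with ends $p_5,\dots,p_8$ and $q_{-1},\dots,q_2$ have level functions that are constant on $Y$ and on $X$, and both increase by $2$ from $Y$ to $X$. By Lemma 7(b),
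$$d(U,V)\le3n-|X|-|Y|+O(1).\tag{1}$$

For a second bound, let $M$ be a triangulation in which $[y,p_5]$ and $[p_5,x]$ are gaps coned to $p_5$, while $[x,p_8]$ and $[p_8,y+n]$ are gaps coned to $p_8$. This determines all but $O(1)$ of its triangles.

Cut $U$ along the arcs $p_2p_4$ and $p_3p_5$, and along an arc at $x$ from block $6$. These lie in three different bands, so we get two polygons. One has $[p_5,x]$ on its boundary, and the other has $[x,p_8]$. Cone them to $p_5$ and $p_8$ respectively, at cost $n+O(1)$.

Apart from $O(1)$ ends in total, each vertex other than the two apexes now carries at most one end of an interior arc. By (S1), sweeping $[y,p_5]$ backward and $[p_8,y+n]$ forward costs $|Y|+O(1)$. So $d(U,M)\le n+|Y|+O(1)$.

In the same way, cut $V$ into two polygons with $[y,q_2]$ and $[q_5,y+n]$ on their boundaries. Cone them to $p_5$ and $p_8$, which lie in these intervals. Then resume the forward sweep from $p_5$ and the backward sweep from $p_8$ until both fans reach $x$. This gives $d(V,M)\le n+|X|+O(1)$. Hence
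$$d(U,V)\le2n+|X|+|Y|+O(1).\tag{2}$$
The average of (1) and (2) completes the proof. ∎

### 3.4. The upper bound in Theorem 4

Choose an interval $K=[0,\kappa]$, with $\kappa\ge n/(24g)-2$, that contains no vertex of a branch triangle of $U$ or $V$. In each triangulation, the interior arcs of the core that meet $K$ do so in a single block. So they are parallel, and their other ends lie outside $K$. It follows that any arc with both ends in $K$ is homotopic to a subinterval of $K$.

Call a triangle of $U$ or $V$ *special* if it has such a side. By (S3), there are $N\ge2\kappa-2$ special triangles. We construct two paths from $U$ to $V$.

The first uses the forward sweeps of $[0,n]$. By (S2), each special triangle is charged at most once. (If all its corners lie in $K$, apply (S2) to the side joining the two smallest.)

The second begins with the backward sweeps of $[\kappa,n]$, which are initial parts of the full backward sweeps. A special triangle is charged at most once, and only if it has a corner outside $K$. Partition $K$ into the maximal gaps of $U$ contained in $K$. Each of these starts at $0$ or is now the base of a triangle with apex $0$. Cone it to $0$, using at most one flip for each special triangle inside it.

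Every edge of $K$ is now joined to $0$, either along the boundary in one of the two directions, or along a single class $w_U$ coming from the core arcs. Do the same for $V$.

An arc between two given distinct boundary points is determined up to homeomorphism either by being non-separating or by the genus on its left. Any two of these types have disjoint representatives. So we may assume that $w_U$ and $w_V$ are equal or disjoint. Lemma 6(a), in the polygon with base $K$ spanned by these classes and the two boundary classes, completes the path in $\kappa+O(1)$ flips.

As in Lemma 5, all but $O(1)$ non-special triangles are charged at most three times over both paths. Therefore
$$2d(U,V)\le3(2n-N)+2N+\kappa+O(1)\le6n-\kappa+O(1).\qquad∎$$

## 4. A lower bound for tubes

In this section triangulations are taken up to isotopy only.

A flip is *incident* to an edge if that edge is a side of its quadrilateral. Contracting an edge collapses the triangle on it. Applied along a flip path, contraction deletes the flips incident to that edge and takes the other flips to flips [P, PP1].

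A *tube* of length $m\ge1$ for the pair $(U,V)$ consists of disjoint intervals $I=x_0\dots x_m$ and $J=y_0\dots y_m$, numbered in opposite directions. We require that each of $U$ and $V$ contain a rectangle with sides $I$ and $J$, triangulated by the zigzag $x_0y_0x_1y_1\dots x_my_m$. The edges of $I\cup J$ are the *letters* of the tube. We number them $e_1,\dots,e_{2m}$ along the zigzag, so they lie alternately in $I$ and $J$.

Consider several tubes with pairwise disjoint intervals. Contracting all letters turns $\Sigma_n$ into a marked surface $\bar\Sigma$, and each triangulation $T$ into a triangulation $\bar T$. For each tube, $I$ and $J$ become vertices, and the two rectangles become arcs $u\in\bar U$ and $v\in\bar V$ from $I$ to $J$.

We assume that each $u$ is separating. The tube has weight

- $\lambda=2$ if $u$ and $v$ cannot be made disjoint, even after forgetting one puncture;
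- $\lambda=1$ if $\Sigma$ has no punctures, and $u$ and $v$ are distinct and disjoint.

**Theorem 8.** *If every tube has a weight, then every flip path from $U$ to $V$ has length*
$$L\ge\sum_{\rm tubes}(4+\lambda)m-C,$$
*where $C$ depends only on $\bar\Sigma$.*

In the proof, $O(1)$ depends only on $\bar\Sigma$. Tubes with $m=1$ contribute $O(1)$ to the sum, so we need estimates only for the others.

### Step 1. Removing ears

Suppose at least $4+\lambda$ flips are incident to $e_i$ or $e_{i+1}$. Contracting both letters shortens the tube by one and preserves $u$ and $v$. By induction on $\sum m$, we may therefore assume:

**(R)** For every $i$, at most $3+\lambda$ flips are incident to $e_i$ or $e_{i+1}$.

The *position* of a letter is the homotopy class in $\bar\Sigma$ of the path from that letter to the apex of its triangle. It starts at $u$ and ends at $v$. Successive positions are disjoint, because they are sides of one quadrilateral. So the position changes at least $\lambda$ times. A flip incident to both $e_i$ and $e_{i\pm1}$ has them as opposite sides, and changes neither position.

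**Claim.** *No triangle on the path has two letters as sides.*

Such letters would be $e_{i-1}$ and $e_{i+1}$, forming an ear. The flip that first creates the ear is incident to both. Just before it, their triangles share a side at their common vertex, which is not so in $U$. So an earlier flip is incident to one of them. The same holds at the other end of the path. Thus the numbers $N_\pm$ of flips incident to $e_{i\pm1}$ satisfy $N_-+N_+\ge6$.

Let $P_\pm$ count the flips incident to $e_i$ or $e_{i\pm1}$. Then $P_\pm\ge N_\pm+\lambda$. By (R), all these inequalities are equalities.

So there is exactly one earlier flip, incident to just one of the two letters, say $e_{i+1}$. It moves the apex over $e_{i+1}$ to the original apex over $e_{i-1}$, so the opposite side of its quadrilateral is $e_i$. This flip is incident to $e_i$, is not incident to $e_{i-1}$, and does not change the position of $e_i$. Hence $P_-\ge N_-+\lambda+1$, a contradiction. This proves the claim.

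### Step 2. Three kinds of flip

Call a triangle *thin* if one of its sides is a letter. The other triangles of $T$ become the triangles of $\bar T$. The thin ones form a possibly empty strip over each arc of $\bar T$. So the position of a letter is an end of an arc of $\bar T$, and the letters on an arc are ordered along its strip. Each flip is of one of three kinds.

- A *swap* involves two thin triangles, and transposes adjacent letters of a strip.
- A *move* involves one thin triangle. It takes the letter at one end of a strip across a corner of the adjacent triangle of $\bar T$, to the next arc-end.
- A *coarse flip* involves no thin triangle. It flips an arc of $\bar T$ that carries no letter.

Only moves change positions, and only coarse flips change $\bar T$. The arc-ends at $I$, and those at $J$, are linearly ordered. We record three observations.

**(O1)** *The two sides of a corner at $I$ or $J$ are different arcs.* Otherwise they would be the two ends of a loop bounding a monogon.

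**(O2)** *Suppose a triangle has as sides $u$, another arc $w$ from $I$ to $J$, and a loop $\ell$ at $J$. Then the ends at $J$ occur in the order $u,\ell,\ell,w$.* Since $u$ separates, $w$ lies on one side of it, say the right. The triangle then lies to the right of $u$ and to the left of $w$. So does the sector between them at $J$, which therefore contains both corners of the triangle at $J$.

**(O3)** *At most two sides of the quadrilateral of a coarse flip are arcs $u$ or $v$ of tubes.* Three such sides would be consecutive, so would belong to one tube. By (O1) they would read $u,v,u$ or $v,u,v$. The quadrilateral would then traverse an arc twice in the same direction, contradicting orientability.

### Step 3. Counting

Fix a tube. Let $c_i$ be the number of moves of $e_i$, and $S$ the number of swaps on $u$ or $v$. Let $E$ count the *incidences*: pairs consisting of a coarse flip and a side of its quadrilateral equal to $u$ or $v$. By (O3),
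$$2L\ge\sum_{\rm tubes}\Big(2\sum_ic_i+2S+E\Big).\tag{3}$$

Call the first move of a letter its *exit* (from $u$), and its last move its *entry* (to $v$). Let $\Delta_i$ and $\Delta_i'$ be the triangles of $\bar\Sigma$ crossed by the exit and the entry of $e_i$. Put
$$\rho_i=\mathbf 1[\Delta_i\ne\Delta_{i+1}]+\mathbf 1[\Delta'_i\ne\Delta'_{i+1}].$$

Exits and entries are *events*. They have four types, according to the side of $u$ or $v$ that is used. Let $E_0$ count the pairs of successive events of the same type that cross different triangles. Between two such events the arc carries a letter, and the triangle on the relevant side changes. So we can *reserve* a distinct incidence for each such pair. In particular $E_0\le E$.

At any time, form a list as follows: the letters that have exited to the left, in order of exit; then those that have not exited, in strip order; then those that have exited to the right, in reverse order of exit. This list starts as $e_1,\dots,e_{2m}$. It changes only when a swap on $u$ transposes two adjacent terms. One transposition changes the number of adjacent terms with different exit triangles by at most $2$. The same argument applies to entries, with time reversed. Hence
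$$\sum_i\rho_i\le2S+E_0+2.$$

By (3), it now suffices to prove, for each tube,
$$\sum_{i=1}^{2m-1}(c_i+c_{i+1}+\rho_i)+(E-E_0)\ge(4+\lambda)\,2m-O(1).\tag{4}$$

Call the pair $e_i,e_{i+1}$ *deficient* if $c_i+c_{i+1}+\rho_i<4+\lambda$. We denote its letters by $e\subset I$ and $f\subset J$, and their numbers of moves by $c(e)$ and $c(f)$. The roles of $I$ and $J$ are symmetric. Positions are oriented away from the letter.

### Step 4. Weight 2

Here $u$ and $v$ are never present together, and every $c_i\ge2$. We show that there are only $O(1)$ deficient pairs, which proves (4). Up to symmetry there are two possibilities.

**(i) $c(e)=2$, $c(f)=3$ and $\rho=0$.**

Let the positions of $e$ be $u,w,v$, and those of $f$ be $u,w',w'',v$. The common exit triangle has sides $u,w,w'$. The common entry triangle has sides $v,w,w''$. So $w,w',w''$ are pairwise disjoint arcs that end at one vertex $z$. They are distinct, using (O1) for $w'$ and $w''$.

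If $z$ is a puncture, forget it. Otherwise we claim that the three terminal ends are consecutive among the ends of these three arcs at $z$. They can then be pulled off the boundary to an unmarked interior point. In either case $u$ and $v$ are represented by $w\overline{w'}$ and $w\overline{w''}$, two simple paths that share only an initial segment and their endpoints. Such paths can be made disjoint, a contradiction.

The claim is clear if $z\notin\{I,J\}$. If $z=I$, the initial end of $w$ lies in neither of the two corners opposite $u$ and $v$. These corners together span all three terminal ends, so the claim holds.

If $z=J$, the initial end of $w'$ is not in the corner opposite $u$, and that of $w''$ is not in the corner opposite $v$. So it suffices to show that no terminal end lies between these two initial ends. The middle move of $f$ crosses a corner between them, which excludes the terminal ends of $w'$ and $w''$. By (O2), the terminal end of $w'$ lies between its own initial end and the terminal end of $w$. This excludes the terminal end of $w$ too.

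So (i) never occurs.

**(ii) $c(e)=c(f)=2$ and $\rho\le1$.**

The argument does not use that $u$ separates. So, reversing time if necessary, assume the exit triangles coincide. This triangle has sides $u,w,w'$, where $w$ and $w'$ are the middle positions of $e$ and $f$.

The arc $v$ crosses $u$, but neither $w$ nor $w'$. So it has an end in the corner opposite $u$. By symmetry, suppose this corner is at $I$. The initial end of $w$ is outside the corner, so the terminal end of $w$ or $w'$ separates it from the end of $v$. The entry of $e$ crosses a single corner from $w$ to $v$. Therefore the separating end belongs to $w'$, and *$w'$ is absent when $e$ enters*.

When $v$ first appears, every letter with two moves is at its middle position. So there are only $O(1)$ possibilities for $(w,w')$. Consider all pairs of the present kind with a given $(w,w')$. From that time on, $w'$ is present until all their letters $f$ have entered. So each of their letters $e$ enters after all these letters $f$.

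To reach its final place in the strip, $e$ must then swap with all these letters $f$ on one side of it. But by (R), $e$ takes part in at most one swap. So no such $e$ has two of these letters $f$ on each side of it, which bounds the number of pairs.

### Step 5. Weight 1

We first show that a deficient pair has $c(e)=c(f)=1$.

If both numbers are at least $2$, then deficiency means $c(e)=c(f)=2$ and $\rho=0$. We then have triangles with sides $u,w,w'$ and $v,w,w'$. There are no punctures, so $u\simeq w\overline{w'}\simeq v$, a contradiction.

So let $c(e)=1$. The move of $e$ crosses a triangle with sides $u$, $v$ and a loop $\ell$ at $J$. By (O2), the order at $J$ is $u,\ell,\ell,v$.

- If $c(f)=3$ and $\rho=0$, then $f$ moves from one end of $\ell$ to the other, contrary to (O1).
- If $c(f)=2$ and $\rho\le1$, then one move of $f$ joins an end of $\ell$ to $u$ or $v$ and jumps over the other end of $\ell$. This is impossible.

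Hence $c(f)=1$. Then $\rho=2$, so the pair falls short by exactly $1$. It remains to find a distinct unreserved incidence for each deficient pair.

Call the move of a letter with $c=1$ *direct*. Say $v$ lies to the right of $u$. Every direct move is both an exit to the right of $u$ and an entry from the left of $v$. From now on we count only events and incidences on these two sides. A *switch* is the time interval between two successive direct moves, one at $I$ and one at $J$. Both $u$ and $v$ carry letters throughout a switch.

**Every switch contains at least five incidences.** Say it starts with a triangle having the corner $(u,v)$ at $I$, and ends with one having the corner $(u,v)$ at $J$. The flip that destroys the first triangle gives two incidences. So does the flip that creates the second. These flips are different, by (O3). After the first, the triangles along $u$ and $v$ share a side starting at $I$. Before the second, they share a side starting at $J$. If there were no other incidence, they would share both sides, giving $u\simeq v$.

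If a switch has $k$ events in its interior, at most $k+2$ of its incidences are reserved. So at least $3-k$ are unreserved.

Now take a deficient pair. Each event strictly between its two direct moves puts another letter between $e$ and $f$ in one of the lists of Step 3. Each such event therefore requires its own swap involving $e$ or $f$. By (R), there are at most two such events. A direct move counts as two events, so there are two possibilities.

- The two moves bound a switch with $k\le2$. Assign the pair to that switch.
- Exactly one direct move, and no other event, lies between them. One of the two resulting subintervals is then a switch with $k=0$. Assign the pair to that switch.

A switch with $k>0$ receives at most one pair, and only if $k\le2$. A switch with $k=0$ receives at most three: the pair bounding it, and those obtained by extending it to the previous or the next direct move. So $E-E_0$ is at least the number of deficient pairs. This proves (4), and with it Theorem 8. ∎

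## 5. The lower bounds in Theorems 2 and 4

To construct pairs with tubes, start with triangulations $\bar U$ and $\bar V$ of $\Sigma_r$ that contain prescribed arcs $u_j$ and $v_j$ from $I_j$ to $J_j$. Expand each of these arcs into a zigzag rectangle of length $m$. For a fixed number of tubes, every large $n$ is obtained with $r=O(1)$.

The distance $d(U,V)$ is the least length of a flip path from $U$ to $\phi V$, over all allowed homeomorphisms $\phi$. The pair $(U,\phi V)$ has the same tubes, with arcs $u_j$ and $\phi v_j$. The constant in Theorem 8 does not depend on $\phi$.

**Proof of Theorem 2.** Give each puncture size $1$ and each further boundary curve size $2$. If $g>0$, treat all the genus as one item of size $2$. By hypothesis, the items can be split into groups $A$ and $B$, each of total size at least $2$, with the genus in $A$.

Use one tube. Let $u$ be a separating arc with $A$ on its left and $B$ on its right. Let $v$ be a separating arc with $B$ on its left and $A$ on its right. Every $\phi v$ has the same property as $v$.

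If two separating arcs from $I$ to $J$ are disjoint, the left side of one contains the left side of the other. This is impossible for $u$ and $\phi v$. It remains impossible after forgetting one puncture, because both groups remain nonempty. So the tube has weight $2$, and
$$d(U,V)\ge6m-O(1)=3n-O(1).$$
Theorem 1 gives the matching upper bound. ∎

**Proof of the lower bound in Theorem 4.** Take marked points $I_0,\dots,I_3,J_3,\dots,J_0$ in cyclic order. Let $u_0,\dots,u_3$ be parallel separating arcs, each with genus $g-1$ on its left and genus $1$ on its right.

To construct the $v_j$, draw the four chords $I_jJ_j$ in a disc. They divide it into regions $R_0,\dots,R_4$ from left to right. Add $g-2$ handles inside $R_0$, one handle joining $R_1$ to $R_3$, and one handle joining $R_2$ to $R_4$.

Let $H=H_1(\Sigma,\partial\Sigma;\mathbb Q)$, identified with the homology of the closed surface and given its intersection form. The arc $v_0$ separates off a subsurface of genus $2$ on its right, with homology $H'\subset H$. Up to sign, $v_1,v_2,v_3$ have classes
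$$\alpha,\qquad\alpha+\beta,\qquad\beta,$$
where $\alpha,\beta\in H'$ are suitably oriented meridians of the last two handles. These classes are independent, and $\alpha\cdot\beta=0$. All these properties persist when the $v_j$ are replaced by $\phi v_j$, so we omit $\phi$. Each $v_j$ differs from $u_j$ in topological type, so each tube has weight $1$ or $2$.

Suppose every $v_j$ is disjoint from $u_j$. The arcs $u_j$ all give the same orthogonal splitting $H=H_L\oplus H_R$, with $\dim H_R=2$. Since $u_0$ and $v_0$ are disjoint, their right sides are nested, and so $H_R\subset H'$. Thus $H'$ is the orthogonal sum of the symplectic planes $H_R$ and $H'\cap H_L$.

Each of $v_1,v_2,v_3$ lies on one side of the corresponding $u_j$, so its class lies in one of these two planes. Two of the three classes then lie in the same plane. They are independent and have intersection number zero, which is impossible in a symplectic plane.

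So some tube has weight $2$. Since $n=8m+O(1)$, Theorem 8 gives
$$d(U,V)\ge(6+5+5+5)m-O(1)=\tfrac{21}8n-O(1).$$

If $g=2$, then $H'=H$ and tube $0$ can be omitted. Now $n=6m+O(1)$, and $d(U,V)\ge16m-O(1)=\frac83n-O(1)$. ∎
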